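# Restoring the background in a background independent membrane theory

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A classical limit is derived for a class of background independent quantum theories which includes a Hamiltonian form of the membrane field theory of Markopoulou and Smolin. States are superpositions of abstract networks. The Hamiltonian is an arbitrary finite sum of local moves, which may create, destroy and reconnect nodes, together with an energy $E$ for each local defect. It is proved that a regular region around an observer persists, and is described by a local quantum theory on a fixed background, for times exponentially long in $E$. The estimates hold in operator norm, uniformly in the volume, topology and state of the rest of the universe. No coupling is tuned. An example shows that the exponent in the lifetime is optimal up to a logarithm.

## 1 Introduction

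A quantum theory may be defined on a given geometry, or geometry may be one of its variables. A theory of the second kind has to explain why theories of the first kind work. In 1998 Smolin singled this out as the main difficulty for a background independent form of $\mathcal M$ theory [1]. He described a membrane field theory, constructed with Markopoulou [2], whose states are conformal blocks on surfaces of all genera and whose evolution consists of local changes of topology. Its classical limit was left open, with the hope that it would need no fine tuning.

I address here the first part of that problem. Can a theory whose moves destroy any lattice behave, for a long time, as a local theory on a fixed one?

There is evidence that it can. Quantum graphity [3] introduced the idea, used below, of an energy which favors regular graphs, and related models are studied in [4]. There is also a known danger, which is that fluctuating lattices grow baby universes [5]. The closest rigorous results I know, those of Wang [6] and Churilov [7], concern edges which are switched on and off inside a prescribed ambient graph. Their locality estimates use the metric of that graph.

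On a fixed lattice much more is known. Abanin, De Roeck, Ho and Huveneers showed that a large term with integer spectrum is nearly conserved for an almost exponentially long time [8]. Gallone recently obtained a fully exponential time [9], and Yin and Lucas treated general gapped systems [10]. I use the same normal form strategy. These theorems, however, assume the lattice which is here to be derived. Without it a move has no fixed support and the volume is unbounded. The energy need not be bounded below, and regular geometries need not be near its minimum.

Three steps overcome this. The first is a commutator estimate which needs no background. The second shows that a move which creates no defect cannot alter a regular region. The third shows that irregular geometry invades a regular region at a finite speed, whatever lies outside. I also draw on the algebra of graph rewriting rules [11], on rooted graphs with numbered ports [12], and on covering arguments for graphs which look locally like a lattice [13].

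Section 2 lists the principles which define the theories, and section 3 states the results. They are proved in sections 4 and 5. The last section describes what remains open.

## 2 Principles for a background independent dynamics

**1. Geometry is combinatorial.** A *network* is a set of nodes, each with at most $\Delta$ ports numbered $1,2,\dots$, together with a set of disjoint pairs of ports called edges. Unpaired ports are *legs*, and a network without legs is *closed*. An *occurrence* of $L$ in $\Gamma$ is an injective map of nodes which preserves valences and takes edges to edges, respecting port numbers. If $L$ is connected, an occurrence is fixed by the image of one node. The ball $B(y,r)$ consists of the nodes within distance $r$ of $y$ and the edges with an end within distance $r-1$.

**2. States are relational.** A *geometry* is an isomorphism class of finite, connected, closed networks with a distinguished node $o$, the observer. It has no nontrivial automorphisms. Each node carries a finite dimensional Hilbert space $\mathcal K=\mathcal K_0\oplus\mathcal K_1$, where $\mathcal K_1$ contains the states in which the observer is present. The state space is

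$$\mathcal H=\bigoplus_{(\Gamma,o)}\mathcal K_1\otimes\mathcal K_0^{\otimes(\Gamma\setminus o)} .$$

**3. Evolution is by local moves.** A *move* $(L,L',T)$ consists of two nonempty finite connected networks, a bijection between their legs, and a linear map $T:\mathcal K^{\otimes L}\to\mathcal K^{\otimes L'}$ which conserves the number of observers. Its *size* is the larger number of nodes and its *weight* is $\|T\|$. For an occurrence $f$ of $L$ in $\Gamma$, let $\Gamma^f$ be the result of replacing it by $L'$. The move acts on $\mathcal H$ by summing over all $f$, making the replacement and applying $T$. Its adjoint is the reversed move $(L',L,T^*)$.

An *interaction* $Y$ is a finite list of moves, acting by their sum. It is Hermitian if reversal preserves the list. Its norm $|Y|$ is the least number such that, in every network, the occurrences of its moves containing any one node have total weight at most $|Y|$, and the same is true for the reversed moves.

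**4. Regularity is favored locally.** A *background* is an infinite, connected, closed network with four properties.

- Its nodes fall into finitely many orbits under its automorphisms.
- Its balls of radius $r$ have $O(r^d)$ nodes, for some $d$.
- Removing any finite set of nodes leaves exactly one infinite component.
- It becomes simply connected when all closed walks up to some fixed length are filled in.

Examples are the cubic lattices and the duals of periodic triangulations of $\mathbb R^d$, for $d\ge2$, with periodic port numbers. The Cayley graph of the Heisenberg group is a curved example.

Let $X$ be a disjoint union of finitely many backgrounds, possibly of different dimensions. Fix $r_0$ so that balls of radius $r_0-1$ distinguish the orbits of $X$, and walks of length at most $r_0$ suffice in the last property. A node of a closed network is *$r$-regular* if its ball of radius $r$ is isomorphic, center to center, to one in $X$. It is a *defect* if it is not $r_0$-regular. With $N$ the number of defects, the Hamiltonian is

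$$H=EN+V, \tag{1}$$

where $V$ is any Hermitian interaction. Only a finite list of balls of radius $r_0$ enters the definition of $N$.

To obtain the membrane theory, regard each node as a punctured sphere and each edge as a tube. Let $\mathcal K_0$ and $\mathcal K_1$ each be the sum, over valences and labels, of the spaces of conformal blocks of a unitary rational theory on these spheres. The states whose labels match across every tube form the space of conformal blocks of the closed surface. The $1\leftrightarrow4$ and $2\leftrightarrow3$ substitutions of [2], with arbitrary amplitudes, are moves which preserve this matching. I depart from [1,2] in keeping the decomposition into spheres with numbered punctures as part of the state, in marking an observer, and in adding the term $EN$.

## 3 The classical limit

Let $\Pi_r$ project onto the geometries in which $o$ is $r$-regular. It places no condition on the states of the nodes, or on anything outside $B(o,r)$.

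A *lattice observable* $A$ of radius $a\ge r_0$ is a family of operators $A_x$ on $\mathcal K^{\otimes B(x,a)}$, for $x\in X$, covariant under automorphisms. Each $A_x$ must conserve the number of observers and vanish when there is none in the ball. Put $\|A\|=\max_x\|A_x\|$. The corresponding background independent observable $\widehat A$ is the interaction with one move $(B(x,a),B(x,a),A_x)$ for each orbit. For example, $\Pi_a$ is of this form.

Below, $b$, $c$ and $C$ are positive constants depending only on $\Delta$, $X$, $r_0$ and bounds for the size and norm of $V$. The values of $c$ and $C$ may change from line to line.

**Theorem 1.** *The operator $H$ is essentially self-adjoint on the vectors supported on finitely many geometries. For $E\ge C$ there are a unitary $U$ on $\mathcal H$ and a covariant Hamiltonian on the fixed network $X$,*

$$\Phi=\sum_{y\in X}\ \sum_{1\le k\le CE}\Phi_{y,k},\qquad \operatorname{supp}\Phi_{y,k}\subset B(y,bk),\qquad\|\Phi_{y,k}\|\le C\,16^{-k},$$

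*with the following properties. Put $H'=U^*HU$. Let $A^\ell(t)$ be the lattice observable of radius $\ell$ obtained by evolving each $A_x$ with the terms of $\Phi$ whose balls lie in $B(x,\ell)$. Then for every lattice observable of radius $a$, every $t$ and every integer $\ell\ge a+C(E+|t|)$,*

$$\big\|(1-\Pi_\ell)\,e^{-iH't}\,\Pi_{2\ell}\big\|\le C\ell^Ce^{-cE}, \tag{2}$$

$$\Big\|\Big(e^{iH't}\widehat A\,e^{-iH't}-\widehat{A^\ell(t)}\Big)\Pi_{12\ell}\Big\|\le C\ell^Ce^{-cE}\|A\|, \tag{3}$$

$$\big\|U\widehat AU^*-\widehat A\big\|\le Ca^C\|A\|/E. \tag{4}$$

*The terms $\Phi_{y,1}$ do not depend on $E$, and $\|\Phi_{y,k}\|\le C16^{-k}/E$ for $k\ge2$.*

The right sides of (2) and (3) remain exponentially small for times and distances up to $e^{c'E}$, for some $c'>0$. Equation (2) says that the background persists. Equation (3) says that observables evolve as in a local theory on it. In particular there is a linear light cone, whose speed is bounded independently of $E$.

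The unitary $U$ dresses the background with virtual fluctuations of geometry, and by (4) its local effect is small. For fixed $A$, a unit vector $\psi=\Pi_{12\ell}\psi$, and this range of $t$ and $\ell$,

$$\langle U\psi|\,e^{iHt}\widehat A\,e^{-iHt}\,|U\psi\rangle=\langle\psi|\widehat{A^\ell(t)}|\psi\rangle+O(1/E).$$

The same $H$ and $U$ serve for every component of $X$. One theory thus has long lived sectors of different dimensions.

The lifetime cannot be much improved.

**Theorem 2.** *For $X=\mathbb Z^2$ there are an interaction $V$ and arbitrarily large values of $E$ with the following property. On every sufficiently large flat torus there is a unit vector $\psi$ such that*

$$\|(1-\Pi_{r_0})e^{-iHt}\psi\|\ge\tfrac12\qquad\text{for some }0\le t\le e^{CE\log E}.$$

*The same holds for the operator $H'$ constructed in the proof of Theorem 1.*

## 4 Derivation of the limit

A *transition* is a single term in the action of a move. It is specified by a geometry, an occurrence and the final position of the observer. For a move of size $n$, an occurrence gives at most $n$ transitions.

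I will use Schur's test in the following form. If the transitions in some set which leave any one geometry have total weight at most $M$, and so do those which enter any one geometry, then their sum has operator norm at most $M$.

Call an interaction *anchored* if all its maps $T$ vanish in the absence of the observer. By Schur's test, an anchored interaction of size at most $n$ satisfies

$$\|Y\|\le n|Y|. \tag{5}$$

### 4.1 Commutators without a background

**Lemma 1.** *If $Y$ and $Z$ are interactions of sizes at most $n$ and $m$, then $[Y,Z]$ is given by an interaction of size at most $n+m$, with*

$$\big|[Y,Z]\big|\le8(n+m)\,|Y|\,|Z|.$$

*It is anchored if $Y$ or $Z$ is.*

*Proof.* The product $YZ$ is a sum over pairs $(f,g)$, where $f$ is an occurrence of a move of $Z$ in $\Gamma$ and $g$ is one of a move of $Y$ in $\Gamma^f$. The pairs for which $g$ misses the inserted nodes cancel against the corresponding terms of $ZY$.

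For any other pair, the inserted network and $g$ together form a connected network $P$. Undoing $f$ in $P$ gives the input of a composite move, and performing $g$ in $P$ gives its output. Its map is $(T_g\otimes1)(T_f\otimes1)$. There are finitely many kinds of overlap. Let $Y\circ Z$ be the list of their composite moves, whose occurrences correspond exactly to the overlapping pairs. Then $[Y,Z]=Y\circ Z-Z\circ Y$. This gives the statements about size and anchoring.

Fix a node $x$ of $\Gamma$, which we may take to be finite, and write $\omega_f,\omega_g$ for the weights. We must bound the sum of $\omega_f\omega_g$ over the overlapping pairs whose input contains $x$. Those with $x\in f$ contribute at most $m|Y||Z|$.

Let $\Sigma$ be the contribution of the rest, for which $x\in g$ and $x\notin f$. The difficulty is that these $g$ lie in different networks $\Gamma^f$. We compare them by making many moves at once. Put $\lambda=1/((n+m)|Z|)$. Select each occurrence $f$ of $Z$ which avoids $x$ independently, with probability $\lambda\omega_f/(1+\lambda\omega_f)$. Perform every selected move which is disjoint from all other selected ones.

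The input of a given pair $(f,g)$ has at most $n+m$ nodes. The probability that $f$ is the only selected occurrence meeting this input is at least

$$\lambda\omega_f\prod_{f'\text{ meets the input}}(1+\lambda\omega_{f'})^{-1}\ \ge\ \lambda\omega_f\,e^{-\lambda(n+m)|Z|}=\lambda\omega_f/e .$$

In that event $g$ is an occurrence containing $x$ in the resulting random network. It meets only one inserted network, so distinct pairs give distinct occurrences. The total weight of such occurrences never exceeds $|Y|$. Taking expectations gives $\lambda\Sigma/e\le|Y|$.

The two contributions add up to at most $4(n+m)|Y||Z|$. The reversed list is $Z^*\circ Y^*$, which obeys the same bound, as does $Z\circ Y$. ∎

### 4.2 The normal form

Say that a move has *charge* $q$ if each of its occurrences in a closed network changes the number of defects by $q$. In an infinite network, count only the finitely many nodes affected. Charges add under composition. A move of charge zero is *neutral*.

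We may assume that every move of $V$ has a charge. Enlarge each occurrence to include the nodes within distance $2r_0$ of it and the edges with an end within distance $2r_0-1$. This neighborhood determines the change in $N$, and it has finitely many possible forms. Replace the move by one move for each form, acting trivially on the added nodes. The operator is unchanged and the list remains Hermitian. Let $s$ and $J$ be positive bounds for the size and norm of the new list, and put

$$K=\lfloor E/(2^{11}sJ)\rfloor .$$

**Lemma 2.** *For $E\ge C$ there are Hermitian interactions $H_k$, $k\ge1$, and $iS_k$, $1\le k\le K$, of size at most $sk$, such that $U=\exp\sum_kS_k$ is unitary and*

$$U^*HU=EN+\sum_{k\ge1}H_k. \tag{6}$$

*The moves of $H_k$ are neutral for $k\le K$, and $H_1$ is the neutral part of $V$. Moreover $|S_k|\le C16^{-k}/E$ for all $k$, and $|H_k|\le C16^{-k}/E$ for $k\ge2$.*

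*Proof.* We construct $S_k$ together with $G_k=E[N,S_k]$. Write $S(z)=\sum z^kS_k$, $G(z)=\sum z^kG_k$ and $\mathcal L=[\,\cdot\,,S(z)]$. As formal series,

$$e^{-S(z)}(EN+zV)e^{S(z)}=EN+G(z)+\sum_kz^kF_k,$$

$$\sum_kz^kF_k=z\,e^{\mathcal L}V+\sum_{p\ge1}\frac{\mathcal L^pG(z)}{(p+1)!}.$$

The coefficient $F_k$ involves only $S_j$ and $G_j$ with $j<k$. By induction it is a Hermitian interaction of size at most $sk$ whose moves have charges.

For $k\le K$, let $H_k$ be its neutral part and $-G_k$ the rest. Obtain $S_k$ by dividing each move of $G_k$ by $E$ times its charge. For $k>K$, put $H_k=F_k$ and $G_k=S_k=0$. This gives (6) formally.

Let $\beta_k=|F_k|$ and $\beta(z)=\sum_{j\le K}\beta_jz^j$. Then $|H_k|,|G_k|\le\beta_k$ and $|S_k|\le\beta_k/E$. By Lemma 1, each commutator in $F_k$ costs a factor of at most $8sk$. So $\beta_k$ is at most the coefficient of $z^k$ in

$$Jz\,e^{8sk\beta(z)/E}+\beta(z)\big(e^{8sk\beta(z)/E}-1\big). \tag{7}$$

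For $n\le K$ let $z_n=E/(64sJn)$, which is at least $32$. Induction on $m\le n$ gives $\sum_{j\le m}\beta_jz_n^j\le2Jz_n$. Indeed, by (7) and the previous step this sum is at most $Jz_n(3e^{1/4}-2)<2Jz_n$. Using (7) again with $n=\min(k,K)$, we find

$$\beta_k\le3Je^{k/4}z_n^{1-k}.$$

Thus $\beta_k\le C16^{-k}$. For $k\ge2$, bounding one factor $z_n^{-1}$ by $64sJk/E$ gives $\beta_k\le C16^{-k}/E$.

It remains to justify (6) for operators. Let $\psi_m$ be the part of $\psi$ with $m$ nodes, and put $\|\psi\|_\kappa=\sum_me^{\kappa m}\|\psi_m\|$. An interaction $Y$ of size at most $n$ changes $m$ by less than $n$, and $\|Y\psi_m\|\le n(m+n)|Y|\|\psi_m\|$ by Schur's test. Hence

$$\|Y\psi\|_{\kappa'}\le\frac{4n^3e^{n/s}|Y|}{\kappa-\kappa'}\,\|\psi\|_\kappa,\qquad0\le\kappa'<\kappa\le1/s .$$

The operators $H$, $iS=iS(1)$ and $EN+\sum H_k$ therefore obey bounds of this form, each with some finite numerator $M$. Dividing $[\kappa',\kappa]$ into $p$ equal parts bounds the $p$-th power by $(pM/(\kappa-\kappa'))^p$.

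Every vector with a finite $\kappa$-norm, $\kappa>0$, is thus analytic. Nelson's theorem states that a symmetric operator with a dense set of analytic vectors is essentially self-adjoint [14]. It applies to all three operators. The finitely supported vectors are a core, as they are dense in each $\kappa$-norm.

For $S$ we have $M\le C/E$. So for large $E$ and finitely supported $\psi$, the full expansion of $e^{-S}He^S\psi$ converges absolutely. Rearranging it gives (6) on a core, and hence as an identity of self-adjoint operators. ∎

Since $S$ is built by composing moves of $V$, it preserves the matching of labels in the membrane theory.

The interaction $\widehat A$ is anchored, with size at most $Ca^d$ and norm at most $Ca^d\|A\|$. Lemmas 1 and 2 and equation (5) give

$$\|[S,\widehat A]\|\le Ca^C\|A\|/E,\qquad\|[H_k,\widehat A]\|\le C(ak)^C16^{-k}\|A\|. \tag{8}$$

The first of these proves (4).

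### 4.3 Rigidity of a regular region

**Lemma 3.** *There is an integer $b\ge s+r_0$ with the following property. Let $f$ be an occurrence of a neutral move of size at most $sk$ in a closed network $\Gamma$. If $f$ contains a $(bk+1)$-regular node $y$, there is an isomorphism $\Gamma^f\to\Gamma$ which is the identity outside $B(y,bk)$.*

*Proof.* First let $\Gamma'$ be any connected closed network without defects. Suppose $x'\in\Gamma'$ and $x\in X$ have isomorphic $r_0$-balls. Follow the same ports from $x$ and $x'$. Since $(r_0-1)$-balls distinguish orbits, the nodes reached have isomorphic $r_0$-balls at every step. Closed walks of length at most $r_0$ in $X$ therefore close in $\Gamma'$, and so all closed walks do. This defines a covering of $\Gamma'$ by the component of $x$.

Now let $\Gamma$ be a component of $X$, and put $m=sk+r_0$. Let $\Omega$ be the infinite component of $\Gamma\setminus B(y,m)$. It contains all but finitely many nodes. By neutrality $\Gamma^f$ has no defects. So there is a covering $\Gamma\to\Gamma^f$ which fixes one node of $\Omega$, and by connectedness it fixes all of $\Omega$. Some fiber then consists of a single node. All fibers have equal size, so the covering is an isomorphism.

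We next bound the complement of $\Omega$. Since there are finitely many orbits, compactness gives a two-way infinite geodesic, and every node is within a fixed distance $D$ of one. Suppose $x\notin\Omega$ and $\operatorname{dist}(x,y)>m+D$. A geodesic passing within $D$ of $x$ enters the finite component containing $x$, so both its halves meet $B(y,m)$. Hence $2(\operatorname{dist}(x,y)-D-m)\le2m$. The complement of $\Omega$ therefore lies in $B(y,bk)$ with $b=2(s+r_0)+D$.

For general $\Gamma$, identify $B(y,bk+1)$ with a ball of $X$ and extend the isomorphism by the identity. ∎

This lemma fails on the line, where inserting a node is neutral. That is the reason for the third property of a background.

### 4.4 Persistence of the background

We now prove (2). An irregular geometry has no coordinates, so we locate its nodes by directions from the observer.

A *word* $w$ is a finite sequence of port numbers. It defines a walk from any node, a letter which names no port being skipped. The end of the walk from $o$ is the node with *address* $w$.

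Choose a set $\mathcal W_r$ of at most $Cr^d$ words of length at most $r$, closed under taking prefixes, with two properties for every $x\in X$. Each node at distance $i\le r$ from $x$ is reached by one of these words of length $i$. Each edge of $B(x,r)$ is traversed by one of them. To obtain such a set, take a tree of shortest paths from one node in each orbit, and extend its words of length less than $r$ by one letter.

A geometry passes the *test* $(w,w')$ if two conditions hold. The $r_0$-ball of $o$ is that of some $x\in X$, and the two walks trace out isomorphic rooted networks from $o$ and from $x$. The *length* of the test is $\max(|w|,|w'|)$. Three facts will be used.

(i) If $o$ is $R$-regular, with $R\ge r_0$, then all tests of length at most $R$ are passed.

(ii) If the tests $(wu,wu')$ are passed for all $u,u'\in\mathcal W_r$, the node with address $w$ is $r$-regular. Indeed, they say that following words defines an injective map of a ball of $X$ which preserves valences and edges.

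(iii) Let a finite prefix-closed set of words be listed in order of increasing length. A move whose input contains none of these addresses changes none of their walks. Otherwise, the first address in its input is also the first in its output. For the empty word this is conservation of the observer. For any other word, the earlier walks are untouched and the last step enters through a leg. Consequently any set of transitions of $H_k$ with a given first address has norm at most $sk|H_k|$, by Schur's test.

Put $R=2\ell$. Let $W$ be the sum of the transitions of the $H_k$, $k>K$, whose input contains an address in $\mathcal W_R$. By (iii), $W$ is self-adjoint and $\|W\|\le CR^de^{-cE}$. With $H''=H'-W$,

$$\|e^{-iH't}-e^{-iH''t}\|\le C|t|R^de^{-cE}. \tag{9}$$

Take a unit vector $\psi=\Pi_R\psi$ and put $\psi_t=e^{-iH''t}\psi$. We treat $t\ge0$, the other sign being the same. For each test, let $\chi$ project onto the geometries which fail it. Let $p_j(t)$ be the maximum of $\|\chi\psi_t\|$ over tests of length at most $j$.

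Fix a test $(w,w')$ of length at most $j$, where $r_0\le j\le R$. The operator $\chi H''(1-\chi)$ is the sum of the transitions from passing to failing geometries. The result of the test depends only on the walks along $\mathcal W_{r_0}$ and the prefixes of $w$ and $w'$. This set has at most $C$ words of each length. By (iii), each of our transitions has a first address $\alpha$ in the set. Let $y$ be the node with that address, and let the transition belong to $H_k$. There are three cases.

*Case 1: $k>K$.* Since $W$ has been removed, $y$ has no address in $\mathcal W_R$. Starting from $x\in X$, however, the end of $\alpha$ is also the end of some $u\in\mathcal W_R$ with $|u|\le|\alpha|$. So the initial geometry fails $(\alpha,u)$. One $u$ suffices for each orbit, so it fails one of $C$ fixed tests of length at most $|\alpha|$.

*Case 2: $k\le K$, and $y$ is not $4bk$-regular.* By (ii), the initial geometry fails one of $Ck^{2d}$ fixed tests of length at most $|\alpha|+4bk$.

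In these two cases, the transitions with given $k$ and $\alpha$ have norm at most $sk|H_k|$, by (iii).

*Case 3: $k\le K$, and $y$ is $4bk$-regular.* Lemma 3 identifies the final network with the initial one. Since the result of the test has changed, the observer has moved from $o$ to another node $o'$, and both lie in $B(y,bk)$. Both are $3bk$-regular and within distance $2bk$ of $y$. By Schur's test, these transitions have norm at most $Ck^{d+1}|H_k|$, for all $\alpha$ together.

Moreover $o'$ has an address $u\in\mathcal W_{2bk}$, and its $r_0$-ball is that of the corresponding node of $X$. Since $(w,w')$ fails at $o'$, the test $(uw,uw')$ fails at $o$. So the initial geometry fails one of $Ck^d$ fixed tests of length at most $j+2bk$.

Adding the three cases shows that $\chi H''(1-\chi)$ is bounded and that

$$\|\chi H''(1-\chi)\psi_t\|\le C\sum_{k\ge1}k^C16^{-k}\sum_{i=0}^jp_{i+4bk}(t). \tag{10}$$

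The derivative of $\|\chi\psi_t\|^2$ is $\langle\psi_t,i[H'',\chi]\psi_t\rangle$. So the left side of (10) bounds the rate of growth of $\|\chi\psi_t\|$, which vanishes initially by (i).

Put $\mu=1/(4b)$ and $P(t)=\sup_{j\ge r_0}e^{\mu(R-j)}p_j(t)$. The right side of (10) is at most $ve^{\mu(j-R)}P(t)$, with $v$ a constant, because the sum over $i$ is geometric and $\sum k^C(e/16)^k$ converges. For $j>R$ we simply use $p_j\le1$. Thus

$$P(t)\le1+v\int_0^tP(\tau)\,d\tau,\qquad\text{and so}\qquad P(t)\le e^{vt}.$$

By (ii) with $w$ empty,

$$\|(1-\Pi_\ell)\psi_t\|\le C\ell^{2d}p_\ell(t)\le C\ell^{2d}e^{vt-\mu\ell}.$$

Together with (9), this proves (2) for $\ell\ge C(E+|t|)$.

### 4.5 The theory on the background

Let $f$ be an occurrence in $X$ of a move of $H_k$, with $k\le K$. Choose a base node in the input of each move, and let $y$ be its image under $f$. Applying $T$ and then the isomorphism of Lemma 3 defines an operator $\varphi_f$ on $\mathcal K^{\otimes B(y,bk)}$, with $\|\varphi_f\|\le\|T\|$.

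The isomorphism is unique, since it fixes distant nodes. Hence $\varphi_f^*$ is the operator of the reversed occurrence. Define

$$\Phi_{y,k}=\tfrac12\sum_{f\text{ based at }y}(\varphi_f+\varphi_f^*).$$

Then $\Phi=\sum_f\varphi_f$ as a locally finite sum. It is covariant and conserves the number of observers, and $\|\Phi_{y,k}\|\le|H_k|$. Lemma 2 gives the properties of $\Phi$ stated in Theorem 1.

To prove (3), put $Y(\tau)=\widehat{A^\ell(\tau)}$ and $D(\tau)=i[H',Y(\tau)]-\dot Y(\tau)$. The operator $Y(\tau)$ does not change the network, so it commutes with $N$. By (5) and (8), $\|D(\tau)\|\le C\ell^C\|A\|$. Differentiating $e^{iH'\tau}Y(t-\tau)e^{-iH'\tau}$ gives

$$e^{iH't}Y(0)e^{-iH't}-Y(t)=\int_0^te^{iH'\tau}D(t-\tau)e^{-iH'\tau}\,d\tau. \tag{11}$$

I claim that for $|\tau|\le|t|$,

$$\|D(\tau)\Pi_{6\ell}\|\le C\ell^Ce^{-cE}\|A\|. \tag{12}$$

The commutators with the $H_k$, $k>K$, satisfy this by (8). For the others, consider a geometry in which $o$ is $6\ell$-regular, and identify $B(o,6\ell)$ with a ball of $X$. We may assume $\ell\ge4bK$.

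An occurrence based farther than $5\ell$ from $o$ misses $B(o,4\ell)$. It contributes nothing to the commutator with $Y(\tau)$, which acts within $B(o,2\ell)$. Every other occurrence acts as $\varphi_f$ and moves the observer by at most $\ell$. Both before and after it, $Y(\tau)$ acts as $\sum_xA^\ell_x(\tau)$.

The terms of $\Phi$ inside $B(x,\ell)$ cancel against $\dot Y$. What remains of $D(\tau)\Pi_{6\ell}$ is therefore $\widehat Q\,\Pi_{6\ell}$, where $Q$ is the lattice observable of radius $2\ell$ given by

$$Q_x=i\sum[\Phi_{y,k},A^\ell_x(\tau)].$$

The sum is over the balls $B(y,bk)$ which meet $B(x,\ell)$ but do not lie in it.

This is now a question on a fixed lattice, where the Lieb–Robinson bound is available [15]. Suppose $h=\sum_\Lambda h_\Lambda$ satisfies $\sum_{\Lambda\ni x}|\Lambda|e^{\mu\operatorname{diam}\Lambda}\|h_\Lambda\|\le v'/2$ for every $x$. If the supports of $O_1$ and $O_2$ are a distance $r>0$ apart, the bound states that

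$$\|[e^{ih\tau}O_1e^{-ih\tau},O_2]\|\le2\|O_1\|\|O_2\|\,|\operatorname{supp}O_1|\,e^{v'|\tau|-\mu r}.$$

Every restriction of $\Phi$ satisfies the hypothesis with $\mu=1/(4b)$ and $v'\le C$. The balls which appear in $Q_x$ are at least $\ell-a-2bK$ from $B(x,a)$. Hence

$$\|Q\|\le C\ell^Ce^{v'|t|-\mu(\ell-a-2bK)}\|A\|\le C\ell^Ce^{-E}\|A\|,$$

and (12) follows from (5).

Now multiply (11) on the right by $\Pi_{12\ell}$, and insert $\Pi_{6\ell}+(1-\Pi_{6\ell})$ to the right of $D$. The first part is bounded by (12). The second is bounded by (2), with $6\ell$ in place of $\ell$. Finally $(\widehat A-Y(0))\Pi_{6\ell}=0$, so one more use of (2) replaces $Y(0)$ by $\widehat A$. This proves (3) and completes the proof of Theorem 1. ∎

## 5 The decay of a background

To prove Theorem 2 we let a flat torus grow a thin baby universe. Take $\mathcal K_0$ and $\mathcal K_1$ to be one dimensional, and call the four ports left, right, up and down.

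A *ring* is a cycle of $m=2r_0+2$ nodes joined right to left. Form a tube by stacking $n$ rings. Pair the up ports of the top ring among themselves. Do the same with all but two of the down ports of the bottom ring.

Let $|0\rangle$ be a large flat torus. For $n\ge1$, obtain $|n\rangle$ by cutting the edge from $o$ to its right neighbor and joining the two ends to the two legs of the tube. The interaction $V$ consists of:

- the anchored move which attaches a tube of one ring to that right-to-left edge;
- the anchored move, acting on $o$ and the bottom ring, which inserts a ring above that ring;
- the reverses of these, all four moves having amplitude one;
- a cosmological term $-1/m$ for each node.

The span of the $|n\rangle$ is invariant. After subtracting a constant, $H$ is the tridiagonal matrix

$$\langle n+1|H|n\rangle=1,\qquad\langle n|H|n\rangle=Eq_n-n,$$

where $q_n$ is the number of defects, the same for all large tori. We have $q_0=0$. For $n\ge1$ the observer is a defect, and all defects lie near the ends of the tube, so $1\le q_n\le q$ for some constant $q$. Notice that $H$ is unbounded below for every $E$, although Theorem 1 applies to it.

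The matrix has compact resolvent and simple eigenvalues $z_1>z_2>\cdots$. Let $\pi_j$ be the squared overlap of $|0\rangle$ with the $j$-th normalized eigenvector. These numbers are continuous in $E$, and

$$\sum_j\pi_j=1,\qquad\sum_j\pi_jz_j^2=\|H|0\rangle\|^2=1 .$$

If $\pi_j>1/2$ then $z_j<\sqrt2$. But the minimax principle, applied to the span of $|1\rangle,\dots,|j\rangle$, gives $z_j\ge E-j-2$. As $E$ increases, such a $\pi_j$ must therefore fall to $1/2$. So there are arbitrarily large $E$ for which every $\pi_j\le1/2$. Fix one of them.

Next we bound the level spacing. Let $z\ne z'$ be eigenvalues in $[-10,10]$, with real eigenvectors normalized by $u_0=u'_0=1$. Put $n_1=\lceil qE\rceil+14$. For $n>n_1$ the eigenvalue equation gives $4|u_n|\le|u_{n-1}|+|u_{n+1}|$. Taking suprema over tails yields $|u_n|\le3^{n_1-n}|u_{n_1}|$, and likewise for $u'$. For $n\le n_1$ the same equation gives $|u_n-u_n'|\le(CE)^n|z-z'|$.

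Suppose $|z-z'|<\delta=e^{-CE\log E}$, with $C$ large. The restrictions of $u$ and $u'$ to $n\le n_1$ then differ by at most $1/2$ in norm. If $\gamma\ge1$ is the norm of the first restriction, then

$$\langle u,u'\rangle\ge\gamma(\gamma-\tfrac12)-\tfrac18\gamma(\gamma+\tfrac12)>0 .$$

This contradicts orthogonality, so these eigenvalues are at least $\delta$ apart.

The average of $\big|\sum_{|z_j|\le10}\pi_je^{-iz_jt}\big|^2$ over $0\le t\le200/\delta$ is thus at most $\frac12+\frac1{100}$. The other eigenvalues have total weight at most $\frac1{100}$. At some time in this interval, then, $|\langle0|e^{-iHt}|0\rangle|<3/4$. Since the observer is a defect in every $|n\rangle$ with $n\ge1$,

$$\|(1-\Pi_{r_0})e^{-iHt}|0\rangle\|\ge\sqrt7/4>1/2 .$$

Every composite move of nonzero charge contains an anchored move, so $S$ is anchored. By (5), $\|U-1\|\le C/E$, and the conclusion holds for $H'$ as well when $E$ is large. ∎

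## 6 Current directions

Theorem 1 shows that a background, and local physics on it, can be recovered from a theory with no ambient graph or manifold. It does so for an open set of couplings. I mention two parts of the problem posed in [1] which it leaves open.

### 6.1 Gravity

The backgrounds obtained here are rigid, and the list of them is encoded in $N$. The theory $\Phi$ is not required to have a gap, but nothing above shows that it contains gravitons or is Lorentz invariant. The time is also an external Hamiltonian time. I have assumed a positive inner product and ordinary tensor products, so the superalgebras proposed in [1] for $\mathcal M$ theory are not covered.

### 6.2 The formation of a background

The theorem concerns states which already contain a dressed regular region. It does not say how such a region arises from a disordered state. Theorem 2 shows that in general the answer cannot be relaxation to a ground state, since a background may last for an exponentially long time in a theory which has none.
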